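\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\T}{\mathrm{T}}

\title[Bounded geodesics in variable curvature]
{Bounded geodesics in nonpositive curvature and in the Weil--Petersson metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bounded geodesics; Hausdorff dimension; Rank one manifolds; Weil--Petersson metric}

\begin{document}

\begin{abstract}
Let $M$ be a complete rank one manifold of finite volume and bounded nonpositive
curvature, or a moduli space of Riemann surfaces with the Weil--Petersson metric.
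Put $n=\dim M$. We prove that at every point of $M$ the directions of bounded
geodesic rays have Hausdorff dimension $n-1$ in the round unit sphere, and that
the unit vectors tangent to bounded complete geodesics have Hausdorff dimension
$2n-1$. We need no restriction on $n$, no pinching, and no bound on the
derivatives of the curvature. Both cases follow from a result on possibly
incomplete CAT(0) manifolds. Its proof builds a Cantor set from returning
geodesic segments and replaces bounded distortion by a one-sided estimate for
the Jacobian of the exponential map.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Bounded geodesics and Hausdorff dimension}

A geodesic is called bounded if it stays in a compact set. On a noncompact
manifold of finite volume with ergodic geodesic flow, the bounded geodesics form
a null set, and one asks for their Hausdorff dimension. On the modular surface
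they correspond to badly approximable numbers, which have full dimension by a
theorem of Jarn\'ik \cite{Ja}. The same holds in constant negative curvature and
on locally symmetric spaces of rank one (cf.\ \cite{Da}, \cite{FM}, \cite{AL}).
Kleinbock and Margulis \cite{KM} treated homogeneous spaces of any rank. For
later work on the algebraic case see \cite{Mc2} and \cite{CWu}.

Less is known in variable curvature. Dolgopyat \cite{Do} obtained full dimension
for negatively curved surfaces of finite area. In higher dimensions there are
existence theorems for bounded or non-dense geodesics (cf.\ \cite{Sc},
\cite{BuS}). There is also Paulin's extension \cite{Pa} of the Bishop--Jones
theorem \cite{BJ}, which concerns dimension in the \emph{visual} metric at
infinity. In variable curvature that metric is in general not comparable to the
angle metric. These results therefore leave open whether bounded geodesics have
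full dimension in the unit tangent bundle when $n\geq3$.

The same question arises on moduli space. For the Teichm\"uller metric, full
dimension was proved by Kleinbock and Weiss \cite{KW}, and the winning property
by Chaika, Cheung and Masur \cite{CCM}. Bounded Weil--Petersson geodesics were
characterized combinatorially by Brock, Masur and Minsky \cite{BMM}, and they
form a null set by the ergodicity theorem of Burns, Masur and Wilkinson
\cite{BMW}. To our knowledge their dimension has not been determined. In this
paper we answer both questions.

\subsection{Statement of results}

We first record the result for homogeneous spaces, in the form used below.

\begin{theorem}[\cite{KM}]\label{km}
Let $\Lambda$ be a lattice in a connected noncompact simple Lie group $H$, and
let $\{a_t\}$ be a nontrivial one-parameter subgroup that is
Ad-diagonalizable over $\mathbb R$. The points of $\Lambda\backslash H$ with
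bounded $\{a_t\}$-orbit have full Hausdorff dimension in every nonempty open set.
\end{theorem}

Outside the algebraic setting, the geodesic flow expands different directions at
unrelated rates. The expansion may be arbitrarily weak, and the derivatives of
the curvature may grow arbitrarily fast in the ends. The Weil--Petersson metric
is moreover incomplete and has unbounded curvature. The following setting covers
all these cases.

Throughout, $X$ is a smooth Riemannian manifold of dimension $n\geq2$ which is a
CAT(0) space. We do not assume that $X$ is complete. We let $\Gamma$ be a group
of isometries acting properly discontinuously on $X$, and write $M=X/\Gamma$.
For $v$ in the unit tangent bundle $SX$, let $\gamma_v$ be the maximal geodesic
with $\gamma_v'(0)=v$. We call $v$ \emph{regular} if, for some $S>0$, the
geodesic $\gamma_v$ is defined on $[-S,S]$ and carries no nonzero parallel
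perpendicular Jacobi field there.

\begin{definition}
A \emph{scale} is a $\Gamma$-invariant $1$-Lipschitz function $\rho:X\to[0,1]$
with the following property. Whenever $\rho(x)>0$, the closed ball
$\bar B(x,\rho(x))$ is compact, and all sectional curvatures on it are at least
$-\rho(x)^{-2}$.
\end{definition}

Given a scale $\rho$, let $E^+$ be the set of $v\in SX$ such that $\gamma_v$ is
defined on $[0,\infty)$ and $\gamma_v([t_0,\infty))\subset\Gamma K$ for some
$t_0$ and some compact $K\subset\{\rho>0\}$. Let $E$ be the set of $v$ such that
$\gamma_v$ is defined on $\mathbb R$ and $\gamma_v(\mathbb R)\subset\Gamma K$
for such a $K$. Our standing assumption is
\begin{equation}\label{hyp}
\text{the regular vectors are dense in $SX$, and}\quad
\int_M\rho^{-1}\,d\!\vol<\infty .
\end{equation}

\begin{main}\label{main1}
Assume \eqref{hyp}. For every $p\in X$ and every nonempty open subset $O$ of the
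round sphere $S_pX$,
$$\dim_H(E^+\cap O)=n-1.$$
\end{main}

\begin{main}\label{main2}
Assume \eqref{hyp}. For every nonempty open set $O\subset SX$,
$$\dim_H(E\cap O)=2n-1.$$
\end{main}

A complete manifold of nonpositive curvature has \emph{rank one} if it has a
regular vector. This holds, for example, if the curvature is negative at one
point.

\begin{corollary}\label{rankone}
Let $M$ be a complete rank one $n$-manifold of finite volume, with sectional
curvatures in $[-\kappa^2,0]$. Let $Z\subset M$ be a compact set, possibly
empty, of upper box dimension less than $n-1$. Then:
\begin{enumerate}
\item at every $p\in M$, the directions whose rays eventually stay in a compact
subset of $M\setminus Z$ have dimension $n-1$ in every nonempty open subset of
$S_pM$;
\item the vectors whose whole geodesic stays in a compact subset of
$M\setminus Z$ have dimension $2n-1$ in every nonempty open subset of $SM$.
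\end{enumerate}
\end{corollary}

\begin{corollary}\label{wp}
Let $X$ be the Teichm\"uller space of surfaces of genus $g$ with $k$ punctures,
with the Weil--Petersson metric, and let $n=6g-6+2k\geq2$. At every $p\in X$,
the directions of infinite rays that are bounded in moduli space have dimension
$n-1$ in every nonempty open subset of $S_pX$. The vectors tangent to complete
geodesics that are bounded in moduli space have dimension $2n-1$ in every
nonempty open subset of $SX$.
\end{corollary}

Combining this work with rank rigidity and Theorem \ref{km} removes the rank
assumption.

\begin{corollary}\label{anyrank}
Let $M$ be a complete manifold of dimension $n\geq2$, finite volume and bounded
nonpositive curvature, whose universal cover is irreducible. The vectors tangent
to bounded geodesics have dimension $2n-1$ in every nonempty open subset of $SM$.
\end{corollary}

The proof concatenates finitely many long returning segments. This follows
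Katok's construction of horseshoes \cite{Ka} and the construction of Bishop and
Jones \cite{BJ}. For the dimension of horseshoes that approximate an SRB measure
on a compact manifold, see \cite{WQC}. We measure the pieces of the resulting
Cantor set by their volume and bound their diameters only from above. This
device is due to McMullen \cite{Mc1} and Urba\'nski \cite{Ur}, and it was used
without conformality in \cite{KM} and by Wu \cite{Wu}. It is usually combined
with bounded distortion, which is not available here. We use instead the
one-sided estimate of Proposition \ref{tube}, which needs only the integrability
of $\rho^{-1}$. That condition takes the place of the polynomial bounds on the
derivatives of the curvature used in \cite{BMW}.

Section 2 treats geodesics that pass near a regular vector. In Section 3 we
select the returning segments and control all nearby geodesics. Section 4
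contains the proofs of the Main Theorems, followed by those of the corollaries.

We write $g^t$ for the geodesic flow, $\pi:SX\to X$ for the projection, and $d$
for the distance in $X$ and the Sasaki distance in $SX$. The segment from $x$ to
$y$ is $[x,y]$. Geodesics have unit speed unless stated otherwise.

\section{Geodesics near a regular vector}

We use the following standard facts (cf.\ \cite{BH}). The curvature of $X$ is
nonpositive and every geodesic is minimizing. The map $\exp_x$ is a
diffeomorphism from its domain onto $X$, with $1$-Lipschitz inverse. The
distance between two affinely parametrized geodesics is a convex function, and
so is the distance from a point moving on a geodesic to a fixed segment.

Since $\exp_x^{-1}(y)$ is smooth in $(x,y)$, we also have the following. If $v$
ranges over a set that is compact modulo $\Gamma$ and $s>0$ is small and fixed,
then a geodesic which is $\delta$-close to $\gamma_v$ at times $0$ and $s$ has
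initial vector $O(\delta)$-close to $v$.

\subsection{Strict convexity}

Fix a regular vector $v_0$, and let $S$ be as in the definition of regularity.

\begin{lemma}\label{strict}
There are $\theta\in[\frac12,1)$, $\delta_0>0$ and a relatively compact
neighbourhood $V$ of $v_0$ with the following property. For $v\in\bar V$, the
geodesic $\gamma_v$ is defined on $[-S,S]$. If $v\in V$ and $\sigma$ is a
segment with $d(\gamma_v(\pm S),\sigma)\leq\delta_0$, then
$$d(\gamma_v(0),\sigma)\leq
\theta\max\{d(\gamma_v(-S),\sigma),\,d(\gamma_v(S),\sigma)\}.$$
\end{lemma}

\begin{proof}
Otherwise there are $v_j\to v_0$ and segments $\sigma_j$ for which the maximum
$\epsilon_j$ on the right is positive and tends to $0$, while
$d(\gamma_{v_j}(0),\sigma_j)/\epsilon_j\to1$. Parametrize affinely by $[-S,S]$
the part of $\sigma_j$ between the points nearest to $\gamma_{v_j}(\pm S)$. Its
displacement from $\gamma_{v_j}$, divided by $\epsilon_j$, subconverges to a
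Jacobi field along $\gamma_{v_0}$.

The perpendicular part $Y$ of this field satisfies $|Y(\pm S)|\leq1\leq|Y(0)|$.
Since $|Y|$ is convex, it is constant. Nonpositive curvature gives
$(|Y|^2)''\geq2|Y'|^2$, so $Y$ is parallel. This contradicts regularity.
\end{proof}

We may shrink $V$ at will. For a geodesic $\gamma$ and an interval $I$, let
$\T_V(\gamma;I)$ be the Lebesgue measure of $\{t\in I:\gamma'(t)\in\Gamma V\}$.
Put $\lambda=-(\log\theta)/(2S)>0$.

\begin{lemma}\label{contract}
Let $\gamma:[t_0,t_1]\to X$ be a geodesic and $\sigma$ a segment. Suppose that
$f(t)=d(\gamma(t),\sigma)\leq\delta\leq\delta_0$ on $[t_0,t_1]$. Then:
\begin{enumerate}
\item $f(t)\leq2\delta\exp\big(-\lambda\min\{\T_V(\gamma;[t_0,t]),
\T_V(\gamma;[t,t_1])\}\big)$;
\item if $f(t_0)=0$ and $t_1-t_0\geq2S$, then
$f(t_0+S)\leq2\delta\exp(-\lambda\T_V(\gamma;[t_0,t_1]))$.
\end{enumerate}
\end{lemma}

\begin{proof}
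Let $t_0=s_0<s_1<\dots<s_{q+1}=t_1$ have gaps at least $S$, with
$\gamma'(s_i)\in\Gamma V$ for $1\leq i\leq q$. Lemma \ref{strict} and convexity
give
$$f(s_i)\leq\theta\max\{f(s_{i-1}),f(s_{i+1})\}\qquad(1\leq i\leq q).$$
By induction on $j$, we get $f\leq\theta^j\delta$ on $[s_j,s_{q+1-j}]$.

A subset of $\mathbb R$ of measure $\ell$ contains at least $\ell/(2S)$ points
that are mutually $S$ apart. If $\ell$ is the minimum in (1), we can therefore
choose at least $\ell/(2S)-1$ of the $s_i$ in each of $[t_0+S,t]$ and
$[t+S,t_1-S]$. Since $\theta\geq\frac12$, this gives (1).

In case (2) the function $f$ is nondecreasing. Hence
$f(t_0+S)\leq f(s_1)\leq\theta^q\delta$, and we can take
$q\geq\T_V(\gamma;[t_0,t_1])/(2S)-1$.
\end{proof}

\subsection{Broken geodesics}

\begin{lemma}\label{broken}
There are $C_1,\beta_0>0$ such that the following holds for
$0<\beta\leq\beta_0$. Consider a broken geodesic with vertices $x_0,\dots,x_k$
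and edges of length at least $S$. Suppose that at each interior vertex the
incoming unit vector lies in $\Gamma V$ and makes an angle at most $\beta$ with
the outgoing one. Then the broken geodesic lies within $C_1\beta$ of
$[x_0,x_k]$.
\end{lemma}

\begin{proof}
Let $c$ be the arclength parametrization. Let $x_j=c(t_j)$ be an interior
vertex, and let $\gamma$ prolong the incoming edge, with $\gamma(0)=x_j$. Since
$\bar V$ is compact, $d(\gamma(t),c(t_j+t))\leq C\beta$ for $0\leq t\leq S$,
with $C$ depending only on $V$ and $S$. Put $C_1=2C/(1-\theta)$ and
$\delta=C_1\beta$. Take $\beta_0$ so small that $\delta+C\beta\leq\delta_0$.

The function $F(s)=\max_{t\leq s}d(c(t),[x_0,c(s)])$ is continuous, and
$F(0)=0$. Suppose that $F(s)=\delta$ for some $s$, and put
$\sigma=[x_0,c(s)]$. By convexity along the edges, the maximum is attained at an
interior vertex $x_j$ with $t_j<s$. With $\gamma$ as above, there are two cases.
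\begin{enumerate}
\item If $s\geq t_j+S$, Lemma \ref{strict} gives
$\delta\leq\theta(\delta+C\beta)$.
\item If $s<t_j+S$, the convex function $d(\gamma(\cdot),\sigma)$ is at most
$\delta$ at $-S$ and at most $C\beta$ at $s-t_j<S$. Hence
$\delta\leq\delta/2+C\beta$.
\end{enumerate}
Both contradict the choice of $C_1$. So $F<\delta$ throughout.
\end{proof}

\section{Tubes around returning segments}

From now on we assume \eqref{hyp}. Since $\rho\leq1$, the Liouville measure $m$
on $SM=SX/\Gamma$ is finite, and we normalize it to be a probability. We also
write $m$ for its lift to $SX$, and $\rho(v)$ for $\rho(\pi v)$.

\subsection{Typical geodesics and Jacobians}

\begin{lemma}\label{typical}
For almost every $v$, the geodesic $\gamma_v$ is defined on $\mathbb R$, the
function $\rho$ is positive along it, and
$\log\rho(g^tv)=o(|t|)$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}
Let $t_+(v)$ be the forward lifetime of $\gamma_v$. If it is finite, then
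$\rho(g^tv)\leq t_+(v)-t$, so $\int_0^{t_+(v)}\rho^{-1}(g^tv)\,dt=\infty$. The
flow preserves $m$ where it is defined, and hence
$$\int_{SM}\int_0^{\min\{1,t_+(v)\}}\rho^{-1}(g^tv)\,dt\,dm
\leq\int_{SM}\rho^{-1}\,dm<\infty .$$
So $t_+>1$ almost everywhere. Iterating and reversing time shows that almost
every geodesic is complete.

Since $\rho$ is $1$-Lipschitz,
$$\log\Big(1+\frac1{\rho(g^tv)}\Big)\leq\int_t^{t+1}\rho^{-1}(g^sv)\,ds .$$
For almost every $v$ the right side is finite for all $t$, and it is $o(|t|)$ by
Birkhoff's theorem.
\end{proof}

Suppose $\gamma_v$ is defined on $[-s,0]$. Let $u_s(v)$ be the trace of the
second fundamental form, at $\pi v$, of the sphere of radius $s$ about
$\gamma_v(-s)$. The function $u_s$ is nonnegative and continuous on its open
domain. By Riccati comparison it is nonincreasing in $s$. Put
$u_\infty=\lim_{s\to\infty}u_s$, which is defined almost everywhere. Comparison
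with curvature $-\rho(v)^{-2}$ on $\bar B(\pi v,\rho(v))$ gives
\begin{equation}\label{ubound}
u_s(v)\leq u_{\rho(v)}(v)\leq(n-1)\rho(v)^{-1}\coth1\leq2n\,\rho(v)^{-1}
\qquad(s\geq1).
\end{equation}
In particular $u_s\to u_\infty$ in $L^1(m)$.

For $v\in S_xX$ and $y=\gamma_v(t)$, let $J(x,y)$ be the volume density in polar
coordinates about $x$, so that $d\!\vol=J\,dv\,dt$. Then
\begin{equation}\label{jac}
J(x,\gamma_v(t))\geq t^{n-1},\qquad
\frac{d}{dt}\log J(x,\gamma_v(t))=u_t(g^tv).
\end{equation}

\subsection{Good vectors}

Keep $v_0,V,\lambda$ from Section 2. Fix an open neighbourhood $V'$ of $v_0$
with $\bar V'\subset V$. By Birkhoff's theorem, almost every vector of
$\Gamma V'$ visits $\Gamma V'$ with the same positive frequency in forward and
in backward time. Choose $a>0$ such that the set $A\subset SM$ of those with
frequency greater than $a$ has positive measure. Put
$$b=\lambda a .$$

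Now let $\epsilon>0$. It is essential that $b$ was chosen before $\epsilon$.
Choose $R\geq1$ and a compact set $Q\subset SM$, contained in the domain of
$u_R$, such that
$$\psi:=u_R-u_\infty+4n\rho^{-1}\mathbf 1_{SM\setminus Q}\geq0
\qquad\text{satisfies}\qquad\int\psi\,dm<\tfrac12\epsilon\,m(A).$$
The Birkhoff average of $\psi$ is then less than $\epsilon$ on a subset of $A$
of positive measure. On a further subset of positive measure, the Birkhoff
average of $u_\infty$ differs by less than $\epsilon$ from a constant $\chi$.

Together with Lemma \ref{typical}, this gives a number $L\geq1$ and a compact
set $G\subset V'$ with $m(G)>0$ and the following properties. Every $v\in G$ has
a complete geodesic, its footpoint has trivial stabilizer in $\Gamma$, and for
all $t\geq0$:

\smallskip
\noindent\textbf{(G1)} $\T_{V'}(\gamma_v;[0,t])\geq at-L$ and
$\T_{V'}(\gamma_v;[-t,0])\geq at-L$.

\noindent\textbf{(G2)} $\rho(g^{\pm t}v)\geq L^{-1}e^{-bt}$.

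\noindent\textbf{(G3)} $\int_0^t\psi(g^sv)\,ds\leq\epsilon t+L$ and
$\big|\int_0^tu_\infty(g^sv)\,ds-\chi t\big|\leq\epsilon t+L$.

\subsection{The tube estimate}

For $v\in G$ and $T>0$, put
$$K(v,T)=\bigcup_{0\leq t\leq T}\bar B\big(\gamma_v(t),\tfrac12\rho(g^tv)\big).$$
This is a compact subset of $\{\rho>0\}$.

\begin{proposition}\label{tube}
There is $\delta_1>0$ such that the following holds for all large $T$. Let
$v\in G$ with $g^Tv\in\Gamma G$. Let $\sigma:[0,T']\to X$ be a segment whose
endpoints are within $\delta_1$ of $\gamma_v(0)$ and $\gamma_v(T)$ respectively.
Then:
\begin{enumerate}
\item $\sigma\subset K(v,T)$;
\item $\T_V(\sigma;[0,T'])\geq aT/2$;
\item if $\sigma$ can be prolonged backwards by $R$, then
$\int_0^{T'}u_R(\sigma'(s))\,ds\leq(\chi+4\epsilon)T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $C$ denotes constants independent of $\delta_1$, $T$ and $v$. Write
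$\gamma=\gamma_v$ and $e(t)=e^{-b\min\{t,T-t\}}$. Applying (G2) to both $v$ and
$g^Tv$ gives
\begin{equation}\label{rhoe}
\rho(\gamma(t))\geq L^{-1}e(t)\qquad(0\leq t\leq T).
\end{equation}

We first show that $\sigma$ follows $\gamma$ with the same exponential accuracy.
We have $|T'-T|\leq2\delta_1$, and $d(\sigma(tT'/T),\gamma(t))\leq\delta_1$ by
convexity. So the point $\sigma(s(t))$ nearest to $\gamma(t)$ satisfies
$|s(t)-t|\leq4\delta_1$. By Lemma \ref{contract}(1) and (G1), applied at both
ends,
$$f(t):=d(\gamma(t),\sigma)\leq C\delta_1e(t).$$
Both geodesics are minimizing. Hence $|s(t)-s(T/2)|$ and $|t-T/2|$ differ by at
most $f(t)+f(T/2)\leq C\delta_1e(t)$. If $|t-T/2|\geq1$ and $\delta_1<1/8$, then
$s(t)-s(T/2)$ and $t-T/2$ have the same sign. Put $\tau=s(T/2)-T/2$, so that
$|\tau|\leq4\delta_1$. For such $t$ we obtain
\begin{equation}\label{sync}
d(\sigma(t+\tau),\gamma(t))\leq C\delta_1e(t),
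\end{equation}
provided $t\in[0,T]$ and $t+\tau\in[0,T']$. By convexity, \eqref{sync} also
holds for $|t-T/2|\leq1$, with a larger $C$.

The points of $\sigma$ not covered by \eqref{sync} lie within $7\delta_1$ of
$\gamma(0)$ or $\gamma(T)$. So for small $\delta_1$, the estimates \eqref{rhoe}
and \eqref{sync} give (1). They also give
\begin{equation}\label{rhohalf}
\rho(\sigma(t+\tau))\geq\tfrac12\rho(\gamma(t)).
\end{equation}

Now let $1\leq t\leq T-1$. If the image of $g^tv$ in $SM$ lies in $Q$ or in the
image of $\bar V'$, then \eqref{sync} gives
$d(\sigma'(t+\tau),g^tv)\leq C\delta_1$. After decreasing $\delta_1$, we have:
\begin{itemize}
\item $\sigma'(t+\tau)\in\Gamma V$ whenever $g^tv\in\Gamma V'$;
\item $u_R(\sigma'(t+\tau))\leq u_R(g^tv)+\epsilon$ whenever $g^tv\in Q$.
\end{itemize}
The first statement and (G1) give (2) for large $T$.

If $g^tv\notin Q$, then \eqref{ubound} and \eqref{rhohalf} give
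$u_R(\sigma'(t+\tau))\leq4n\rho^{-1}(g^tv)$. So for all $1\leq t\leq T-1$,
$$u_R(\sigma'(t+\tau))\leq u_\infty(g^tv)+\psi(g^tv)+\epsilon .$$
The two remaining ends of $\sigma$ have length at most $2$ each, and
$\rho\geq C^{-1}$ on them. By \eqref{ubound} they contribute at most $C$ to the
integral. By (G3) the total is at most $(\chi+3\epsilon)T+C$, which proves (3).
\end{proof}

\subsection{Counting returning segments}

Fix $v_1\in G$ in the support of $m|_G$, and put $o=\pi v_1$. There is $r_0>0$
with $d(o,ho)\geq r_0$ for all $h\in\Gamma\setminus\{1\}$. For small $\beta>0$,
let $G_\beta=G\cap\bar B(v_1,\beta)$ and
$$\mathcal A(T)=\{h\in\Gamma:\ g^TG_\beta\cap hG_\beta\neq\emptyset\}.$$
This set is finite, because $g^TG_\beta$ is compact.

\begin{lemma}\label{count}
For each small $\beta>0$ there are arbitrarily large $T$ such that
$\#\mathcal A(T)\geq e^{(\chi-2\epsilon)T}$.
\end{lemma}

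\begin{proof}
Since $m(G_\beta)>0$, Khintchine's recurrence theorem gives $c>0$ and
arbitrarily large $T$ with
$$m\{v\in G_\beta:g^Tv\in\Gamma G_\beta\}\geq c.$$
Fix $h\in\Gamma$ and $x\in\bar B(o,\beta)$. Let $A_x$ be the set of
$v\in G_\beta\cap S_xX$ with $g^Tv\in hG_\beta$. The map
$(v,t)\mapsto\gamma_v(t)$ sends $A_x\times[T,T+\beta]$ injectively into
$\bar B(ho,2\beta)$. By \eqref{jac} and (G3), its Jacobian is at least
$$\exp\int_1^Tu_\infty(g^tv)\,dt\geq C^{-1}e^{(\chi-\epsilon)T}.$$
So $A_x$ has spherical measure at most $Ce^{-(\chi-\epsilon)T}$, with $C$
independent of $T$, $h$ and $x$. Integrating over $x$ and summing over $h$ gives
$c\leq C\,\#\mathcal A(T)\,e^{-(\chi-\epsilon)T}$. The lemma follows for large
$T$.
\end{proof}

\section{Full Hausdorff dimension}

\subsection{Words and their geodesics}

Fix $p\in X$. Write $\mathcal A=\mathcal A(T)$. For each $h\in\mathcal A$ choose
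$v_h\in G_\beta$ with $g^Tv_h\in hG_\beta$, and put
$$K=\bigcup_{h\in\mathcal A}K(v_h,T).$$
This is a compact subset of $\{\rho>0\}$. For a word $(h_1,\dots,h_k)$ in the
alphabet $\mathcal A$, put $w_j=h_1\cdots h_j$.

The endpoints of $[o,ho]$ are within $\beta$ of those of $\gamma_{v_h}|_{[0,T]}$.
So the length of $[o,ho]$ is within $2\beta$ of $T$, and its initial and final
vectors are within $O(\beta)$ of $v_1$ and $hv_1$. Moreover, the angle at $ho$
between $[ho,o]$ and $[ho,p]$ is at most $\beta$ when $T$ is large, by
comparison with a Euclidean triangle.

Lemma \ref{broken} therefore applies to the broken geodesic
$o,w_1o,\dots,w_ko$, and also to the one in which $o$ is replaced by $p$. Moving
the endpoints by at most $\beta$ moves the segment by at most $\beta$. So there
is $\delta=C_2\beta\geq\beta$, with $C_2$ independent of $\beta$, $T$ and $k$,
such that
\begin{equation}\label{pass}
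d(w_jo,[x,y])\leq\delta\quad(1\leq j\leq k)
\quad\text{for }x\in B(o,\beta)\cup\{p\},\ y\in B(w_ko,\beta).
\end{equation}
We take $\beta$ so small that $2\delta\leq\min\{\delta_0,\delta_1,1/L\}$ and
$10\delta<r_0$. Then we fix a large $T$ as in Lemma \ref{count}. From now on,
constants $C$ may depend on $T$ but not on $k$.

\begin{lemma}\label{words}
Let $x,y$ be as in \eqref{pass}, and let $\sigma=[x,y]$. Then:
\begin{enumerate}
\item apart from an initial piece ending in $\bar B(w_1o,\delta)$, the segment
$\sigma$ is a union of $k-1$ consecutive pieces, contained in
$w_1K,\dots,w_{k-1}K$ respectively;
\item the tangent vector of each of these $k-1$ pieces spends time at least
$aT/2$ in $\Gamma V$;
\item $J(x,y)\leq Ce^{(\chi+4\epsilon)Tk}$;
\item the directions at $x$ that point to $B(w_ko,\beta)$ have spherical measure
at least $C^{-1}e^{-(\chi+4\epsilon)Tk}$.
\end{enumerate}
\end{lemma}

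\begin{proof}
For $1\leq j<k$, let $y_j$ be the point of $\sigma$ nearest to $w_jo$. Put
$y_0=x$ and $y_k=y$. Up to errors that are bounded independently of $T$, we have
$d(y_{j-1},y_j)=T$. Up to such errors we also have $d(y_{j-1},y_{j+1})\geq T$,
because the broken geodesic has an obtuse angle at $w_jo$. So the $y_j$ occur in
order along $\sigma$.

For $j\geq2$, the segment $w_{j-1}^{-1}[y_{j-1},y_j]$ has endpoints within
$\delta+\beta\leq\delta_1$ of those of $\gamma_{v_{h_j}}|_{[0,T]}$. Proposition
\ref{tube} now gives (1) and (2).

The pair $(x,y_1)$ ranges over a compact set independent of $k$, so
$J(x,y_1)\leq C$. Beyond $y_1$ the distance $t$ from $x$ exceeds $R$, so
$u_t\leq u_R$. Hence \eqref{jac} and Proposition \ref{tube}(3) give (3).

Finally, in polar coordinates about $x$, the ball $B(w_ko,\beta)$ lies in a
shell of thickness $2\beta$. Its volume equals that of $B(o,\beta)$. So (4)
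follows from (3).
\end{proof}

\begin{lemma}\label{disjoint}
Let $j\geq2$. Consider two words of length at least $j$ whose first $j-1$
letters agree. Let $y$ and $y'$ be endpoints as in \eqref{pass} for these two
words. If $[x,y]$ and $[x,y']$ have the same initial vector, then the $j$th
letters agree as well.
\end{lemma}

\begin{proof}
Call these letters $h$ and $h'$. The common geodesic passes within $\delta$ of
$w_{j-1}o$. Later it passes within $\delta$ of $w_{j-1}ho$ and of $w_{j-1}h'o$,
in both cases after a time within $2\delta+2\beta$ of $T$. So
$d(ho,h'o)\leq6\delta+4\beta<r_0$, and $h=h'$.
\end{proof}

\subsection{Proof of the Main Theorems}

We use the following version of the lemma of McMullen \cite{Mc1} and Urba\'nski
\cite{Ur}.

\begin{lemma}\label{mass}
Let $\xi$ be a measurable map from a probability space $\Omega$ into a compact
subset of a $q$-dimensional Riemannian manifold. Suppose that for each $k$ the
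space $\Omega$ is partitioned into sets $W$ of measure at most $Ce^{-\alpha k}$.
Suppose that to these sets correspond pairwise disjoint measurable subsets
$D(W)$ of the manifold, of volume at least $C^{-1}e^{-\alpha'k}$, such that
$$D(W)\subset B(\xi(\omega),Ce^{-\zeta k})\quad\text{for all }\omega\in W,$$
where $\zeta>0$. Then $\dim_H\xi(\Omega)\geq q-(\alpha'-\alpha)/\zeta$.
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $r=e^{-\zeta k}$. If $\xi(W)$ meets $B$, then $D(W)$
lies in the concentric ball of radius $(C+1)r$. So there are
$O(r^qe^{\alpha'k})$ such $W$. The image measure of $B$ is therefore
$O(r^{q-(\alpha'-\alpha)/\zeta})$. The mass distribution principle \cite{Fa}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Take $v\in O$ and a small $s>0$. Choose $\eta>0$ such that every geodesic
$\sigma$ from $p$ with $d(\sigma(s),\gamma_v(s))\leq\eta$ has initial vector in
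$O$. By \eqref{hyp} we can choose the regular vector $v_0$ and its neighbourhood
$V$ so that
$$d(\pi u,p)\leq\eta/10\quad\text{and}\quad
d(\gamma_u(s),\gamma_v(s))\leq\eta/2\qquad\text{for all }u\in V.$$
Carry out the constructions above with a given $\epsilon>0$, requiring also that
$\delta+\beta\leq\eta/10$.

Fix a letter $h_1\in\mathcal A$. Let $\Omega$ be the space of sequences
$(h_1,h_2,\dots)$ with this first letter, with the uniform Bernoulli measure.
For the cylinder $W$ given by $(h_1,\dots,h_k)$, let $D(W)\subset S_pX$ be the
set of directions that point to $B(w_ko,\beta)$. By Lemma \ref{disjoint}, these
sets are disjoint for fixed $k$. Lemma \ref{words}(4) bounds their volume from
below.

To bound their size, let $\gamma=[p,w_ko]$. Let $\sigma=[p,y]$, where
$y\in B(w_{k'}o,\beta)$ for some extension of the word of length $k'\geq k$. By
\eqref{pass} and convexity, $\gamma$ stays within $\delta$ of $\sigma$. Lemmas
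\ref{contract}(2) and \ref{words}(2) give $d(\gamma(S),\sigma)\leq Ce^{-bTk/2}$.
Since $\exp_p^{-1}$ is $1$-Lipschitz, the angle between $\gamma$ and $\sigma$ at
$p$ is at most $Ce^{-bTk/2}$.

Hence, for each $\omega\in\Omega$, the directions from $p$ to $w_ko$ converge to
a vector $\xi(\omega)$, and $\xi$ is continuous. Moreover,
$D(W)\subset B(\xi(\omega),Ce^{-bTk/2})$ for $\omega\in W$.

By Lemma \ref{words}(1), on any bounded time interval the segments $[p,w_ko]$
stay in a compact set independent of $k$. So $\gamma_{\xi(\omega)}$ is an
infinite ray, and it eventually lies in $\Gamma K$. Thus $\xi(\omega)\in E^+$.

The first piece of $[p,w_ko]$ has endpoints within $\eta/10$ of those of
$\gamma_{v_{h_1}}|_{[0,T]}$. By convexity, at time $s$ it is within $3\eta/10$
of $\gamma_{v_{h_1}}(s)$, and hence within $\eta$ of $\gamma_v(s)$. Thus
$\xi(\omega)\in O$.

We apply Lemma \ref{mass} with $\alpha=(\chi-2\epsilon)T$,
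$\alpha'=(\chi+4\epsilon)T$ and $\zeta=bT/2$. It gives
$$\dim_H(E^+\cap O)\geq n-1-12\epsilon/b.$$
Since $b$ does not depend on $\epsilon$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Choose a regular $v_0\in O$, and take $V\subset O$. Let $\Sigma$ be the set of
vectors $u$ near $v_1$ such that $\pi u$ is the point of $\gamma_u$ nearest to
$o$. It is a smooth hypersurface through $v_1$, transverse to the flow. The flux
of $m$ is a smooth volume on $\Sigma$.

Let $\Omega=\mathcal A^{\mathbb Z}$, with the uniform Bernoulli measure. Define
$w_0=1$ and $w_j=w_{j-1}h_j$ for all $j\in\mathbb Z$. For the cylinder $W$ given
by $(h_{-k+1},\dots,h_k)$, consider all segments from $B(w_{-k}o,\beta)$ to
$B(w_ko,\beta)$. Up to translation by $w_{-k}$, they are segments as in
\eqref{pass} for a word of length $2k$. Their first piece is now also covered by
Proposition \ref{tube}(1),(2), so they lie entirely in $\Gamma K$. They pass
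within $\delta$ of $o$ with direction $O(\delta)$-close to $v_1$. Hence they
cross $\Sigma$ inside $O$ if $\beta$ is small. Let $D(W)\subset\Sigma$ be the
set of these crossings. We check the hypotheses of Lemma \ref{mass}.

\emph{Disjointness.} Apply the proof of Lemma \ref{disjoint} forwards and
backwards from $o$. It shows that a vector of $D(W)$ determines the word.

\emph{Volume.} By Lemma \ref{words}(4), the initial vectors of these segments
form a set of Liouville measure at least $C^{-1}e^{-2(\chi+4\epsilon)Tk}$. Each
orbit spends time at most $2\beta$ in this set. By invariance of $m$, the volume
of $D(W)$ satisfies the same lower bound, with another $C$.

\emph{Size.} Let $\gamma=[w_{-k}o,w_ko]$, with closest approach to $o$ at time
$0$. Let $\sigma$ be one of the above segments for the word or for an extension
of it. By \eqref{pass}, $\gamma$ stays within $\delta$ of $\sigma$. Lemmas
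\ref{contract}(1) and \ref{words}(2) show that $\gamma(0)$ and $\gamma(S)$ are
within $Ce^{-bTk/2}$ of $\sigma$. So $\gamma$ and $\sigma$ cross $\Sigma$ at
distance at most $Ce^{-bTk/2}$.

As before, the crossings of the segments $[w_{-k}o,w_ko]$ converge to a vector
$\xi(\omega)\in\Sigma\cap O$. Its geodesic is complete and lies in $\Gamma K$.
Lemma \ref{mass}, with $\alpha$ and $\alpha'$ doubled, gives
$$\dim_H(E\cap O\cap\Sigma)\geq2n-2-24\epsilon/b .$$
The set $E$ is invariant under the flow, which adds one to the dimension in a
flow box. Let $\epsilon\to0$.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{rankone}]
Let $X$ be the universal cover of $M$. The geodesic flow of a complete rank one
manifold of finite volume is topologically transitive \cite{Ba1}. The regular
vectors form a nonempty open invariant set, so they are dense.

We may assume $\kappa\geq1$. Let $\rho$ be the lift of
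$\min\{1/\kappa,d(\cdot,Z)\}$. It is a scale. The $r$-neighbourhood of $Z$ has
volume $O(r^{1+\eta})$ for some $\eta>0$, so $\rho^{-1}$ is integrable on $M$.
Thus \eqref{hyp} holds, and the Main Theorems apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wp}]
Let $\Gamma$ be the image of the mapping class group in the isometry group of
$X$. Let $\ell$ be the systole function, which is bounded above. We use the
following known facts (cf.\ \cite{Wo1}, \cite{BMW}, and \cite{Wo2} for (3)).
\begin{enumerate}
\item $X$ has negative sectional curvature and is a CAT(0) space.
\item $\ell$ is Lipschitz, and $\{\ell\geq r\}/\Gamma$ is compact for every
$r>0$.
\item The sectional curvatures at $x$ are at least $-C/\ell(x)$.
\item The set $\{\ell\leq r\}/\Gamma$ has volume at most $Cr^2$.
\end{enumerate}
By (1), every vector is regular.

Put $\rho=c\ell$ with $c>0$ small. By (2), $\rho$ is $1$-Lipschitz and
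$\ell\geq\ell(x)/2$ on $\bar B(x,2\rho(x))$. The set $\{\ell\geq\ell(x)/2\}$ is
complete, because it is cocompact. So $\bar B(x,\rho(x))$ is compact by the
Hopf--Rinow argument. By (3), the curvature on this ball is at least
$-2C/\ell(x)\geq-\rho(x)^{-2}$. Thus $\rho$ is a scale. By (4), $\rho^{-1}$ is
integrable on moduli space. The Main Theorems apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{anyrank}]
If $M$ has rank one, use Corollary \ref{rankone}. Otherwise, by the rank
rigidity theorem of Ballmann \cite{Ba2} and Burns--Spatzier \cite{BS}, the
universal cover is an irreducible symmetric space of noncompact type. Let $H$ be
the identity component of its isometry group. After passing to a finite cover,
the fundamental group is a lattice $\Lambda$ in $H$.

Let $P$ be the set of unit vectors in an open Weyl chamber. The natural map
$(\Lambda\backslash H)\times P\to SM$ is a submersion onto an open dense set. On
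the slice over $Y\in P$ it sends the flow $\exp(tY)$ to the geodesic flow. By
Theorem \ref{km}, the bounded orbits have full dimension in every nonempty open
subset of every slice. By Marstrand's slicing theorem (cf.\ \cite{KM}), they
have full dimension in every nonempty open subset of the product. They form the
full preimage of the set of bounded geodesics under the submersion, and the
corollary follows.
\end{proof}

\begin{remark}
Our Cantor sets are built from segments that are typical for the Liouville
measure, so the proof gives no strategy for a Schmidt game. We do not prove that
$E^+$ is winning. In particular, we do not know whether bounded Weil--Petersson
directions have the winning property that \cite{CCM} establishes for the
Teichm\"uller metric.
\end{remark}

\end{document}
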